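\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Edb}{\mathbb{E}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Square functions and Ritt operators]{An elementary proof of the square function
characterization of $H^\infty$ calculus for Ritt operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Le Merdy proved that a Ritt operator $T$ on $L^p$, $1<p<\infty$, has a bounded $H^\infty$
calculus on some Stolz domain exactly when $T$ and $T^*$ satisfy discrete square function
estimates. We give a short proof of both implications, based on Khintchine's inequality,
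Cauchy's theorem and the binomial formula. It uses no $R$-boundedness, no sectorial
calculus and no Franks--McIntosh decomposition. The main step is a scalar criterion for
the boundedness of the calculus, which holds on every Banach space.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about an operator $T$ on a complex Banach space $X$ is to find domains
on which the supremum of a holomorphic function $\varphi$ controls the norm of $\varphi(T)$.
We consider this problem for Ritt operators, those for which
\begin{equation}\label{1Ritt}
\sup_{n\geq 0}\norm{T^n}<\infty
\qquad\hbox{and}\qquad
\sup_{n\geq 1}\, n\norm{T^n-T^{n-1}}<\infty.
\end{equation}
The relevant domains are then the Stolz domains $B_\gamma$, $0<\gamma<\frac{\pi}{2}$, and the
property in question is called a bounded $H^\infty(B_\gamma)$ functional calculus. Both
notions are recalled in Section 2.

When $X=L^p(\Omega)$ for a measure space $(\Omega,\mu)$, this property is governed by the
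quantity
$$
\norm{x}_T=\Bignorm{\Bigl(\sum_{k=1}^\infty k\,\vert T^kx-T^{k-1}x\vert^2\Bigr)^{\frac12}}_p,
\qquad x\in L^p(\Omega).
$$
Our purpose is to give a simple proof of the following result of Le Merdy
\cite[Thm. 1.1]{LM}, the discrete counterpart of a theorem of Cowling, Doust, McIntosh and
Yagi \cite{CDMY}.

\begin{theorem}\label{1Main}
Let $1<p<\infty$ and $\frac1p+\frac1{p'}=1$. For a Ritt operator $T$ on $L^p(\Omega)$, these two
conditions are equivalent.
\begin{enumerate}
\item[(i)] There is an angle $\gamma\in\bigl(0,\frac{\pi}{2}\bigr)$ for which $T$ has a bounded
$H^\infty(B_\gamma)$ functional calculus.
\item[(ii)] There is a constant $C$ such that
$$
\norm{x}_T\leq C\norm{x}_p\qquad\hbox{and}\qquad\norm{y}_{T^*}\leq C\norm{y}_{p'}
$$
for all $x\in L^p(\Omega)$ and $y\in L^{p'}(\Omega)$.
\end{enumerate}
\end{theorem}

In \cite{LM}, the implication (i)$\Rightarrow$(ii) comes from a quadratic functional calculus,
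built with the Franks--McIntosh decomposition \cite{FMI} and an inequality of Kaiser and Weis.
An earlier argument of Le Merdy and Xu \cite{LMX} goes through the theory of sectorial
operators. The converse has three stages. The mean ergodic theorem and a lower square
function estimate are used to show that the two families in (\ref{1Ritt}) are $R$-bounded.
This $R$-boundedness is transferred to the resolvent outside a Stolz domain. Finally it
is inserted in a reproducing formula. Haak \cite{H} gave a shorter treatment, which keeps
the passage through $R$-boundedness for the converse and proposes a change of basis in
$\ell^2$ for the direct implication (see Remark \ref{4Rk}). Bouabdillah \cite{B} extended the
methods of \cite{LM} to operators with finite peripheral spectrum.

We obtain (i)$\Rightarrow$(ii) from Khintchine's inequality and the triangle inequality.
For the converse, we replace the three stages above by a direct expansion of the Cauchy kernel.
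Given a bounded operator $T$ on $X$, put $A=I-T$ and
$$
W_m(x,y)=\sum_{n=0}^\infty\binom{n+m}{m}\bigl\vert\langle T^nA^{m+1}x,y\rangle\bigr\vert,
\qquad m\geq 0,\ x\in X,\ y\in X^*.
$$

\begin{theorem}\label{1Weak}
A Ritt operator $T$ on a Banach space $X$ has a bounded $H^\infty(B_\gamma)$ functional calculus
for some $\gamma\in\bigl(0,\frac{\pi}{2}\bigr)$ if and only if there are constants $K,D\geq 1$ such that
\begin{equation}\label{1W}
W_m(x,y)\leq KD^m\norm{x}\norm{y},\qquad m\geq 0,\ x\in X,\ y\in X^*.
\end{equation}
\end{theorem}

On $L^p$, condition (\ref{1W}) follows from (ii) by iterating the square function $m$ times.
It yields the calculus because, for $\lambda$ on the boundary of a wide Stolz domain, the
resolvent of $T$ at $\lambda$ is a multiple of the resolvent of $T+wA$ at the reflected point
$1/\bar\lambda$, for a small complex number $w$. This point lies outside the unit disc, so
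the resolvent is a power series in $T$ and $wA$, and (\ref{1W}) controls its terms.

Several ingredients have precedents. The case $m=0$ of (\ref{1W}) is the unconditional Ritt
condition of Kalton and Portal \cite{KP}. The result closest to Theorem \ref{1Weak} that we know
is due to Lancien and Le Merdy \cite[Lem. 4.1 and Thm. 4.2]{LL}: that condition is necessary
for a bounded calculus, and it is sufficient when the families in (\ref{1Ritt}) are $R$-bounded.
Weak estimates of this kind for sectorial operators go back to \cite{BdL} and
\cite[Section 4]{CDMY}. A single iteration of the square function appears in
\cite[Lem. 5.4]{LM}, following \cite{KP}. Adding a reflected resolvent to the Cauchy
kernel is a known device in the sectorial case, see \cite[Section 3]{LMX}. Gaining an angle from
geometric bounds on all derivatives is the idea of the classical criterion for the
analyticity of a semigroup \cite[Section 2.5]{Pa}. What we add is the use of all the
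iterates at once, together with the expansion in Lemma \ref{5Kernel}.

Section 2 contains the definitions and three inequalities on Stolz domains. In Section 3
we deduce (\ref{1W}) from (ii). Section 4 proves (i)$\Rightarrow$(ii), and Section 5 proves
Theorem \ref{1Weak} and concludes. Apart from the classical facts needed to define the calculus,
the only result we quote is Khintchine's inequality.

Throughout, $A=I-T$, $\sigma(T)$ is the spectrum of $T$, and $R(\lambda,T)=(\lambda I-T)^{-1}$.
We write $\norm{\varphi}_{\infty,B_\gamma}$ for the supremum of $\vert\varphi\vert$ on $B_\gamma$.
The duality between $L^p$ and $L^{p'}$ is $\langle x,y\rangle=\int xy\,d\mu$.

\section{Stolz domains and the functional calculus}

For $0<\gamma<\frac{\pi}{2}$, the Stolz domain $B_\gamma$ is the interior of the convex hull of
$\{1\}\cup\{\vert z\vert\leq\sin\gamma\}$. Its boundary consists of the two segments
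$\{1-te^{\pm i\gamma}: 0\leq t\leq\cos\gamma\}$ and of an arc of the circle $\vert\lambda\vert=\sin\gamma$,
on which $\vert 1-\lambda\vert\geq\cos\gamma$. We put $c_\gamma=\frac12(1-\sin\gamma)$.

\begin{lemma}\label{2Stolz}
Let $0<\gamma<\frac{\pi}{2}$.
\begin{enumerate}
\item If $z\in\overline{B_\gamma}$, then $\vert z\vert+c_\gamma\vert 1-z\vert\leq 1$.
\item If $\lambda\in\partial B_\gamma$, then
$1-\vert\lambda\vert^2\leq 2\cot\gamma\,\vert\lambda\vert\,\vert 1-\lambda\vert$.
\item There is a constant $L_\gamma$ such that
$\int_{\partial B_\gamma}\vert\lambda\vert^N\vert d\lambda\vert\leq L_\gamma/(N+1)$ for all $N\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $z=1-s+su$ with $0\leq s\leq 1$ and $\vert u\vert\leq\sin\gamma$. Then
$\vert z\vert\leq 1-2c_\gamma s$ and $\vert 1-z\vert\leq 2s$.

(2) On the segments, $1-\vert\lambda\vert^2=t(2\cos\gamma-t)$ with $t=\vert 1-\lambda\vert$. On the arc,
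$1-\vert\lambda\vert^2=\cos^2\gamma$. In both cases $1-\vert\lambda\vert^2\leq 2\cos\gamma\,\vert 1-\lambda\vert$
and $\vert\lambda\vert\geq\sin\gamma$.

(3) By (1), $\vert\lambda\vert\leq e^{-c_\gamma t}$ on the segments. So the integral is at most
$2\int_0^1e^{-c_\gamma Nt}\,dt+2\pi\sin^N\gamma$.
\end{proof}

Let $T$ be a Ritt operator. By the classical resolvent characterization of these operators
\cite{Ly,NZ}, there is an $\alpha\in\bigl(0,\frac{\pi}{2}\bigr)$ such that
$\sigma(T)\subset\overline{B_\alpha}$ and $(\lambda-1)R(\lambda,T)$ is bounded outside $\overline{B_\beta}$
for each $\beta\in\bigl(\alpha,\frac{\pi}{2}\bigr)$. One says that $T$ has type $\alpha$.

We use the calculus as defined in \cite[Section 2]{LM}. For $\gamma\in\bigl(\alpha,\frac{\pi}{2}\bigr)$,
let $H^\infty_0(B_\gamma)$ consist of the holomorphic functions on $B_\gamma$ satisfying
$\vert\varphi(\lambda)\vert\leq c\vert 1-\lambda\vert^s$ for some $c,s>0$. For such a function, set
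\begin{equation}\label{2Cauchy}
\varphi(T)=\frac{1}{2\pi i}\int_{\partial B_\beta}\varphi(\lambda)R(\lambda,T)\,d\lambda,
\end{equation}
where $\alpha<\beta<\gamma$ and the contour is positively oriented. The integral converges
absolutely and is independent of $\beta$. If $\varphi$ is rational, with $\varphi(1)=0$ and no pole in
$\overline{B_\gamma}$, the integrand is bounded near $1$ outside $B_\beta$. The contour can then be moved
off the spectrum, so $\varphi(T)$ has its usual meaning.

The operator $T$ has a bounded $H^\infty(B_\gamma)$ functional calculus if, for some constant $K$,
\begin{equation}\label{2Bounded}
\norm{\varphi(T)}\leq K\norm{\varphi}_{\infty,B_\gamma},\qquad\varphi\in H^\infty_0(B_\gamma).
\end{equation}
We will assume this inequality only for polynomials, and we will prove it on all of
$H^\infty_0(B_\gamma)$. So it makes no difference below whether the calculus is tested on polynomials,
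on rational functions or on $H^\infty_0(B_\gamma)$.

We will use twice the telescoping identity
\begin{equation}\label{2Tail}
T^nAx=\sum_{j\geq n}T^jA^2x,
\end{equation}
which holds for any bounded operator $T$ as soon as $T^jAx\to 0$.

\section{Square functions of higher order}

Fix $1<p<\infty$, and let $(\varepsilon_j)$ be independent random signs. Khintchine's inequality,
for vectors $h_j$ of a Hilbert space $H$, says that $(\Edb\norm{\sum_j\varepsilon_jh_j}^p)^{1/p}$ and
$(\sum_j\norm{h_j}^2)^{1/2}$ agree up to a factor $\kappa\geq 1$ depending only on $p$
(see \cite[Thm. 1.e.13]{LT}). Integrating $p$-th powers over $\Omega$, we get
\begin{equation}\label{3K}
\frac1\kappa\Bignorm{\Bigl(\sum_j\norm{f_j}_H^2\Bigr)^{\frac12}}_p
\leq\Bigl(\Edb\Bignorm{\sum_j\varepsilon_jf_j}_{L^p(\Omega;H)}^p\Bigr)^{\frac1p}
\leq\kappa\Bignorm{\Bigl(\sum_j\norm{f_j}_H^2\Bigr)^{\frac12}}_p
\end{equation}
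for finite families $(f_j)$ in $L^p(\Omega;H)$.

In this section $T$ is any bounded operator on $L^p(\Omega)$. For $m\geq 1$, consider the function
$$
S_m(x)=\biggl(\sum_{k=0}^\infty\binom{k+2m-1}{2m-1}\vert T^kA^mx\vert^2\biggr)^{\frac12}.
$$
Thus $\norm{x}_T=\norm{S_1(x)}_p$. The weights are chosen so that $S_m$ is exactly the $m$-th
iterate of $S_1$.

\begin{lemma}\label{3Iterate}
If $\norm{x}_T\leq C\norm{x}_p$ for all $x$, then $\norm{S_m(x)}_p\leq(\kappa^2C)^m\norm{x}_p$ for all $x$ and
all $m\geq 1$.
\end{lemma}

\begin{proof}
We start with the usual Marcinkiewicz--Zygmund argument. The linear map
$Jx=\bigl((k+1)^{1/2}T^kAx\bigr)_{k\geq 0}$ has norm at most $C$ from $L^p(\Omega)$ to $L^p(\Omega;\ell^2)$.
Apply (\ref{3K}) to a finite family $(Jx_j)$, use
$\sum_j\varepsilon_jJx_j=J\bigl(\sum_j\varepsilon_jx_j\bigr)$, and apply (\ref{3K}) to $(x_j)$. This gives
\begin{equation}\label{3MZ}
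\Bignorm{\Bigl(\sum_jS_1(x_j)^2\Bigr)^{\frac12}}_p\leq\kappa^2C\Bignorm{\Bigl(\sum_j\vert x_j\vert^2\Bigr)^{\frac12}}_p.
\end{equation}
Monotone convergence extends this to infinite families.

Take $x_j=\binom{j+2m-1}{2m-1}^{1/2}T^jA^mx$ for $j\geq 0$, so that $\sum_j\vert x_j\vert^2=S_m(x)^2$.
Comparing coefficients in $(1-t)^{-2}(1-t)^{-2m}=(1-t)^{-2m-2}$, we find
$$
\sum_jS_1(x_j)^2=\sum_{i,j\geq 0}(i+1)\binom{j+2m-1}{2m-1}\vert T^{i+j}A^{m+1}x\vert^2=S_{m+1}(x)^2.
$$
Hence $\norm{S_{m+1}(x)}_p\leq\kappa^2C\norm{S_m(x)}_p$, and the lemma follows by induction.
\end{proof}

\begin{proposition}\label{3Weak}
If $T$ satisfies condition (ii) of Theorem \ref{1Main}, then it satisfies (\ref{1W}).
\end{proposition}

\begin{proof}
We may assume $C\geq 1$. Let $m\geq 1$, and write $n=2k+e$ with $e\in\{0,1\}$. Since
$1+\frac nl\leq 4\bigl(1+\frac{k}{2l}\bigr)$ for $l\geq 1$, we have
$$
\binom{n+m}{m}^2=\prod_{l=1}^m\Bigl(1+\frac nl\Bigr)^2
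\leq 16^m\prod_{j=1}^{2m}\Bigl(1+\frac kj\Bigr)
\leq 16^m(k+1)\binom{k+2m-1}{2m-1}.
$$
Moreover
$$
\langle T^nA^{m+1}x,y\rangle=\int_\Omega\bigl(T^kA^mT^ex\bigr)\bigl(T^{*k}A^*y\bigr)\,d\mu.
$$
The Cauchy--Schwarz inequality in $k$, H\"older's inequality on $\Omega$ and Lemma \ref{3Iterate} now give
$$
W_m(x,y)\leq 4^m\sum_{e=0}^1\norm{S_m(T^ex)}_p\,\norm{y}_{T^*}
\leq C(1+\norm{T})(4\kappa^2C)^m\norm{x}_p\norm{y}_{p'}.
$$
It remains to treat $m=0$. As $\norm{T^jAx}_p\leq(j+1)^{-1/2}\norm{x}_T$, identity (\ref{2Tail}) applies.
It yields
$$
W_0(x,y)\leq\sum_{j\geq 0}(j+1)\bigl\vert\langle T^jA^2x,y\rangle\bigr\vert=W_1(x,y).
$$
So (\ref{1W}) holds with $D=4\kappa^2C$ and $K=C(1+\norm{T})D$.
\end{proof}

\section{From a bounded calculus to square function estimates}

A bounded calculus and Khintchine's inequality control the square function of any sequence of
polynomials which is uniformly absolutely summable on $B_\gamma$. This principle is well known, see
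\cite{CDMY,HH,H}. We dominate $S_1(x)$ pointwise by an average of square functions of that kind.

\begin{proposition}\label{4SFE}
Let $T$ be a Ritt operator on $L^p(\Omega)$, $1<p<\infty$. Assume that
$\norm{\varphi(T)}\leq K\norm{\varphi}_{\infty,B_\gamma}$ for all polynomials $\varphi$ with $\varphi(1)=0$.
Then $\norm{x}_T\leq C\norm{x}_p$ for all $x$, where $C$ depends only on $K$, $\gamma$ and $p$.
\end{proposition}

\begin{proof}
For real $s\geq 1$, consider the polynomial
$$
\psi_s(z)=s^2z^{\lfloor s\rfloor-1}(1-z)^2.
$$
Let $z\in B_\gamma$ and $\delta=1-\vert z\vert$. Then $\vert z\vert^{\lfloor s\rfloor-1}\leq e^2e^{-\delta s}$, and
$\vert 1-z\vert\leq\delta/c_\gamma$ by Lemma \ref{2Stolz} (1). Since $u^2e^{-u}\leq 6\min(u,1/u)$ for $u>0$, we get
$$
\vert\psi_s(z)\vert\leq 6e^2c_\gamma^{-2}\min\Bigl(\delta s,\frac{1}{\delta s}\Bigr).
$$
Summing two geometric series gives $\sum_{n\geq 0}\vert\psi_{2^nt}(z)\vert\leq M:=24e^2c_\gamma^{-2}$ for all
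$t\geq 1$. So every finite sum $\sum_n\pm\psi_{2^nt}(T)$ has norm at most $KM$. By (\ref{3K}),
\begin{equation}\label{4Lac}
\Bignorm{\Bigl(\sum_{n=0}^N\vert\psi_{2^nt}(T)x\vert^2\Bigr)^{\frac12}}_p\leq\kappa KM\norm{x}_p,
\qquad t\geq 1,\ N\geq 0.
\end{equation}

Now let $2^n\leq k<2^{n+1}$. Identity (\ref{2Tail}) applies by (\ref{1Ritt}), so almost everywhere
$$
\vert T^{k-1}Ax\vert\leq\sum_{j\geq 2^n}\vert T^{j-1}A^2x\vert
=\int_{2^n}^\infty\vert\psi_s(T)x\vert\,\frac{ds}{s^2}
=2^{-n}\int_1^\infty\vert\psi_{2^nt}(T)x\vert\,\frac{dt}{t^2}.
$$
The integers $k$ in this range add up to at most $2\cdot 4^n$. Therefore
$$
\sum_{1\leq k<2^{N+1}}k\,\vert T^{k-1}Ax\vert^2
\leq 2\sum_{n=0}^N\Bigl(\int_1^\infty\vert\psi_{2^nt}(T)x\vert\,\frac{dt}{t^2}\Bigr)^2.
$$
The integrands are step functions of $t$. The triangle inequality in $L^p(\Omega;\ell^2)$ and
(\ref{4Lac}) give
$$
\Bignorm{\Bigl(\sum_{1\leq k<2^{N+1}}k\,\vert T^{k-1}Ax\vert^2\Bigr)^{\frac12}}_p
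\leq\sqrt2\,\kappa KM\norm{x}_p\int_1^\infty\frac{dt}{t^2}=\sqrt2\,\kappa KM\norm{x}_p.
$$
Let $N\to\infty$.
\end{proof}

\begin{remark}\label{4Rk}
It matters that the blocks of indices above have unbounded length. The $\ell^1$-norm of
$\bigl(k^{1/2}z^{k-1}(1-z)\bigr)_{k\geq 1}$ is unbounded on $B_\gamma$. A block diagonal isomorphism of
$\ell^2$ with blocks of fixed size is also an isomorphism of $\ell^1$, so it cannot remove this defect.
For this reason we do not use the change of basis by $5\times 5$ blocks proposed in the arXiv version
of \cite{H}.
\end{remark}

\section{From square function estimates to a bounded calculus}

We first work on an arbitrary Banach space $X$. If $T$ is a Ritt operator on $X$, and if
$\vert\lambda\vert<1$ and $\lambda\notin\sigma(T)$, put
\begin{equation}\label{5F}
F(\lambda)=R(\lambda,T)+(I-\lambda T)^{-1}=(1+\lambda)\,A\,(I-\lambda T)^{-1}R(\lambda,T).
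\end{equation}
The second equality holds because $(I-\lambda T)+(\lambda I-T)=(1+\lambda)A$. The added term does not
change the integral (\ref{2Cauchy}), as we shall see, and it produces the factor $A$ that we need.

\begin{lemma}\label{5Kernel}
Let $T$ be a Ritt operator of type $\alpha$, let $0<r\leq c_\alpha$, and let
$\beta\in\bigl(\alpha,\frac{\pi}{2}\bigr)$ satisfy $2\cot\beta\leq r$. Then
$$
\int_{\partial B_\beta}\bigl\vert\langle F(\lambda)x,y\rangle\bigr\vert\,\vert d\lambda\vert
\leq 4L_\beta\sum_{m=0}^\infty r^m\,W_m(x,y),\qquad x\in X,\ y\in X^*.
$$
\end{lemma}

\begin{proof}
Fix $\lambda\in\partial B_\beta\setminus\{1\}$ and put
$$
w=\frac{1-\vert\lambda\vert^2}{\bar\lambda(1-\lambda)}.
$$
Then $\vert w\vert\leq r<1$ by Lemma \ref{2Stolz} (2), and $\lambda+w(1-\lambda)=1/\bar\lambda$. The last
relation gives
$$
I-\bar\lambda(T+wA)=\bar\lambda(1-w)(\lambda I-T).
$$
For $z\in\sigma(T)$, Lemma \ref{2Stolz} (1) shows that
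$\vert z+w(1-z)\vert\leq\vert z\vert+c_\alpha\vert 1-z\vert\leq 1$. Thus $T+wA$ has spectral radius at most $1$.
Since $\vert\lambda\vert<1$, we have two absolutely convergent Neumann series
$$
R(\lambda,T)=(1-w)\sum_{N\geq 0}\bar\lambda^{N+1}(T+wA)^N,
\qquad
(I-\lambda T)^{-1}=\sum_{k\geq 0}\lambda^kT^k.
$$
Insert them in the product in (\ref{5F}), and expand
$(T+wA)^N=\sum_{j+m=N}\binom{j+m}{m}w^mT^jA^m$. We obtain
\begin{align*}
\bigl\vert\langle F(\lambda)x,y\rangle\bigr\vert
&\leq 4\sum_{k,j,m\geq 0}r^m\vert\lambda\vert^{k+j+m}\binom{j+m}{m}
\bigl\vert\langle T^{k+j}A^{m+1}x,y\rangle\bigr\vert\\
&\leq 4\sum_{m,n\geq 0}r^m\,(n+m+1)\vert\lambda\vert^{n+m}\binom{n+m}{m}
\bigl\vert\langle T^nA^{m+1}x,y\rangle\bigr\vert.
\end{align*}
In the second line we grouped the terms with $k+j=n$. There are $n+1$ of them, and each has
$\binom{j+m}{m}\leq\binom{n+m}{m}$. By Lemma \ref{2Stolz} (3), the integral of
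$(n+m+1)\vert\lambda\vert^{n+m}$ over $\partial B_\beta$ is at most $L_\beta$. The result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1Weak}]
Let $T$ have type $\alpha$ and satisfy (\ref{1W}). Put $r=\min\bigl(c_\alpha,\frac{1}{2D}\bigr)$, and choose
$\alpha<\beta<\gamma<\frac{\pi}{2}$ with $2\cot\beta\leq r$. Let $\varphi\in H^\infty_0(B_\gamma)$. With the value
$\varphi(1)=0$, it is continuous on $\overline{B_\beta}$, so Cauchy's theorem gives
$$
\int_{\partial B_\beta}\varphi(\lambda)(I-\lambda T)^{-1}\,d\lambda
=\sum_{k\geq 0}T^k\int_{\partial B_\beta}\varphi(\lambda)\lambda^k\,d\lambda=0.
$$
Termwise integration is allowed because $T$ is power bounded and
$\sum_k\vert\varphi(\lambda)\lambda^k\vert=O(\vert 1-\lambda\vert^{s-1})$ for some $s>0$, by Lemma \ref{2Stolz} (1).
We may therefore replace $R(\lambda,T)$ by $F(\lambda)$ in (\ref{2Cauchy}). By Lemma \ref{5Kernel},
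$$
\bigl\vert\langle\varphi(T)x,y\rangle\bigr\vert
\leq\frac{2L_\beta}{\pi}\,\norm{\varphi}_{\infty,B_\gamma}\sum_{m\geq 0}r^mW_m(x,y)
\leq\frac{4KL_\beta}{\pi}\,\norm{\varphi}_{\infty,B_\gamma}\norm{x}\norm{y}.
$$
Hence $T$ has a bounded $H^\infty(B_\gamma)$ functional calculus.

The converse is not needed for Theorem \ref{1Main}. Assume (\ref{2Bounded}). If
$\vert a_n\vert\leq 1$, the polynomial $\varphi(z)=\sum_{n\leq N}a_n\binom{n+m}{m}z^n(1-z)^{m+1}$ satisfies
$$
\vert\varphi(z)\vert\leq\Bigl(\frac{\vert 1-z\vert}{1-\vert z\vert}\Bigr)^{m+1}\leq c_\gamma^{-m-1},
\qquad z\in B_\gamma.
$$
Choose the $a_n$ so that $a_n\langle T^nA^{m+1}x,y\rangle=\vert\langle T^nA^{m+1}x,y\rangle\vert$ and let
$N\to\infty$. This gives $W_m(x,y)\leq Kc_\gamma^{-m-1}\norm{x}\norm{y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1Main}]
Assume (i). The adjoint $T^*$ is a Ritt operator, and $\varphi(T^*)=\varphi(T)^*$ for polynomials.
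So Proposition \ref{4SFE} applies to both $T$ and $T^*$, which gives (ii). Conversely, (ii) implies
(\ref{1W}) by Proposition \ref{3Weak}, and (\ref{1W}) implies (i) by Theorem \ref{1Weak}.
\end{proof}

\begin{remark}
The method also recovers the fact that (ii) forces $T$ to be a Ritt operator
(see \cite[Thm. 5.3]{LM} and \cite{H} for the stronger $R$-bounded statement). Indeed,
Proposition \ref{3Weak} applies to any bounded $T$. For $\vert w\vert\leq r=\frac{1}{2D}$, the binomial formula
and (\ref{1W}) give
$$
\sum_{i\geq 0}\bigl\vert\langle(T+wA)^iAx,y\rangle\bigr\vert\leq\sum_{m\geq 0}r^mW_m(x,y)\leq 2K\norm{x}\norm{y}.
$$
Since $I-(T+wA)^N=(1-w)\sum_{i<N}(T+wA)^iA$, we get $\norm{(T+wA)^N}\leq 1+3K$ for all $N$.
Cauchy's inequalities for the first two coefficients of this polynomial in $w$ yield (\ref{1Ritt}).
\end{remark}

\begin{remark}
The angle $\gamma$ found above is explicit, but we make no claim that it is optimal. When the resolvent is
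known to be $R$-bounded outside a given Stolz domain, \cite[Thm. 7.3]{LM} provides a calculus on every larger one.
That refinement is not part of Theorem \ref{1Main} and is not reproved here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{B} O. Bouabdillah, {\it Square functions associated with Ritt$_E$ operators}, arXiv:2410.22006.

\bibitem{BdL} K. Boyadzhiev and R. deLaubenfels, {\it Semigroups and resolvents of bounded variation,
imaginary powers and $H^\infty$ functional calculus}, Semigroup Forum 45 (1992), 372--384.

\bibitem{CDMY} M. Cowling, I. Doust, A. McIntosh and A. Yagi, {\it Banach space operators with a bounded
$H^\infty$ functional calculus}, J. Austral. Math. Soc. Ser. A 60 (1996), 51--89.

\bibitem{FMI} E. Franks and A. McIntosh, {\it Discrete quadratic estimates and holomorphic functional
calculi in Banach spaces}, Bull. Austral. Math. Soc. 58 (1998), 271--290.

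\bibitem{H} B. H. Haak, {\it Remarks on Ritt operators, their $H^\infty$ functional calculus and associated
square function estimates}, arXiv:2303.03022.

\bibitem{HH} B. H. Haak and M. Haase, {\it Square function estimates and functional calculi}, arXiv:1311.0453.

\bibitem{KP} N. J. Kalton and P. Portal, {\it Remarks on $\ell_1$ and $\ell_\infty$-maximal regularity for
power-bounded operators}, J. Aust. Math. Soc. 84 (2008), 345--365.

\bibitem{LL} F. Lancien and C. Le Merdy, {\it On functional calculus properties of Ritt operators},
Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 1239--1250; arXiv:1301.4875.

\bibitem{LM} C. Le Merdy, {\it $H^\infty$ functional calculus and square function estimates for Ritt operators},
Rev. Mat. Iberoam. 30 (2014), 1149--1190; arXiv:1202.0768.

\bibitem{LMX} C. Le Merdy and Q. Xu, {\it Maximal theorems and square functions for analytic operators on
$L^p$-spaces}, J. Lond. Math. Soc. 86 (2012), 343--365; arXiv:1011.1360.

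\bibitem{LT} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach spaces II}, Springer, 1979.

\bibitem{Ly} Yu. Lyubich, {\it Spectral localization, power boundedness and invariant subspaces under Ritt's
type condition}, Studia Math. 134 (1999), 153--167.

\bibitem{NZ} B. Nagy and J. Zem\'anek, {\it A resolvent condition implying power boundedness},
Studia Math. 134 (1999), 143--151.

\bibitem{Pa} A. Pazy, {\it Semigroups of linear operators and applications to partial differential equations},
Springer, 1983.

\end{thebibliography}

\end{document}
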